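\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\CIC}{\ensuremath{\mathsf{CIC}}}
\newcommand{\CT}{\ensuremath{\mathsf{CIC}^{\mathsf{ct}}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\arec}{\mathsf{arec}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\nrec}{\mathsf{nrec}}
\newcommand{\throw}{\mathsf{throw}}
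\newcommand{\catch}{\mathsf{catch}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\dn}{\mathsf{dn}}
\newcommand{\br}{\mathsf{bar}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\NoDesc}{\mathsf{NoDesc}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\den}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dead}{\mathbb{D}}
\newcommand{\True}{\mathbb{T}}

\title{The \CT-calculus:\\ classical proofs that compute in the\\ Calculus of Inductive Constructions}
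\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Calculus of Inductive Constructions excluded middle can be postulated, but it does not compute. Proofs of equality and of accessibility can be eliminated into data, so a closed natural number may get stuck on the axiom. We introduce \CT, an extension by statically bound catch and throw in which excluded middle and dependent choice have reduction rules. No restriction is put on dependent elimination, strong sums, large elimination or $\beta$-reduction.

We prove confluence, subject reduction, strong normalization and a normal form theorem. A classical proof of $\forall x\,\exists n.\ g\,x\,n=0$ yields, inside the calculus, a program with control together with a proof of its correctness. This provides the dependently typed calculus that Geuvers, Krebbers and McKinna asked for. Combined with a recent construction of Carneiro, it follows that every provably recursive function of ZFC is representable.
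\end{abstract}

\section{Introduction}

Proof assistants based on the Calculus of Inductive Constructions (\CIC) let their users assume excluded middle for propositions, at the price of computation. A program that casts along a classically proved equation, or recurses along a classically proved well-founded relation, waits for a proof to become a constructor, and this may never happen. Classical axioms can be run as control operators~\cite{Gri90}. However, adding call/cc with its usual rules to a type theory with strong sums makes that theory inconsistent~\cite{Her05}.

Geuvers, Krebbers and McKinna~\cite{GKM13} combined control with a primitive datatype in the simply typed $\lambda\mu^{\mathbf T}$-calculus, and proved confluence, subject reduction, strong normalization and a normal form theorem. As a long-term goal they proposed a dependently typed calculus with datatypes and control, in which correct programs with control are extracted from classical proofs.

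This paper gives such a calculus, \CT, and proves the same four properties for it. The calculus has an impredicative sort $\Prop$, a hierarchy of universes, strictly positive datatypes, equality and accessibility. The last three have unrestricted dependent elimination into every sort. We work in ZFC with infinitely many inaccessible cardinals, the usual setting for models of \CIC.

\begin{theorem}\label{thm:main}
The calculus \CT{} extends \CIC{} and has the following properties.
\begin{enumerate}
\item Excluded middle for all propositions, and dependent choice over all types, have closed proofs.
\item Reduction is confluent on raw terms and preserves typing.
\item Every well-typed term, open or closed, is strongly normalizing.
\item Every closed term of type $\N$ reduces to a numeral, and every closed proof of an equation reduces to $\refl$.
\item From a proof of $\forall x{:}A.\,\exists n{:}\N.\ g\,x\,n=0$ one obtains a program $F:A\to\N$ and a proof of $\forall x{:}A.\ g\,x\,(F\,x)=0$.
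\end{enumerate}
\end{theorem}

\subsection{Our approach}

In $\lambda\mu^{\mathbf T}$ a control operator may capture the recursor that surrounds it. With a dependent motive this step is ill-typed, since the type of the recursor mentions the very term that does the capturing. We therefore never capture an eliminator. An exception carries only a numeral, and it is raised only after an equation about that numeral has been checked by computation. Such a payload cannot refer to its own handler, so a handler returns at most once.

Classical reasoning is reduced to these exceptions by recursion on the proposition concerned. Double negation elimination is pushed under $\forall$, and at an equation it becomes a handler. The hard case is accessibility, because a proof of accessibility is an infinitely branching tree and cannot be thrown. We build this tree lazily from a refutation of infinite descending chains. Before each node is produced, the refutation is run on the path so far, continued by an exception. The node is produced only if that exception comes back. The same operator gives dependent choice.

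Strong normalization is proved by a reducibility model on closed terms, in which exceptions take over the usual role of variables. Each label is coloured by the set of numbers that may be thrown to it. To show that the lazily built trees are well-founded, we turn an infinite branch into an oracle and derive a contradiction with confluence.

\subsection{Related work}

Barthe, Hatcliff and S{\o}rensen~\cite{BHS97} added control to pure type systems, which have no primitive datatypes. Obstacles to going further were found by Barthe and Uustalu~\cite{BU02}, Herbelin~\cite{Her05}, and P\'edrot and Tabareau~\cite{PT20}. Theorem~\ref{thm:main} is compatible with their results: double negation elimination is available for propositions only, and closed data have no observable effect.

Herbelin's $\mathrm{dPA}^\omega$~\cite{Her12} combines classical logic with dependent choice, and Miquey~\cite{Miq18} proved normalization for a sequent calculus version of it. These systems are based on arithmetic in finite types and confine dependent elimination to a syntactic class of proofs. Lepigre~\cite{Lep16} uses a semantic value restriction. Miquel~\cite{Miq07} extracts programs with call/cc from a classical Calculus of Constructions with universes. His programs are untyped realizers and take no part in the conversion of the type theory.

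Closest to our work are Herbelin's proof of Markov's principle by catch and throw~\cite{Her10} and P\'edrot's extension of \CIC{} by that principle, which preserves canonicity~\cite{Ped20}. Neither logic is classical. We take from them the idea of restricting exceptions to first-order data. The rule for $\forall$ is due to Prawitz~\cite{Pra65}. Our operator for accessibility is a form of bar recursion~\cite{Spe62,BBC98}, and it uses the known technique of probing a functional with an exception~\cite{Lon99}. Coquand and Spiwack~\cite{CS07} proved strong normalization for a predicative type theory with bar recursion and without control. Infinite sequences as terms go back to Tait~\cite{Tai71}. Our model also draws on Girard's candidates~\cite{GLT89}, Altenkirch's $\Lambda$-sets~\cite{Alt93} and Coquand's proof-relevant reducibility~\cite{Coq19}.

Another way to compute past an axiom is to let eliminators ignore their proof arguments. For equality, the usual rule of this kind destroys normalization in the presence of impredicativity~\cite{AC20}. For accessibility it makes type checking undecidable, and Felicissimo et al.~\cite{FLP26} regain decidability by making the unfolding propositional. Finally, Carneiro~\cite{Car26} has shown that excluded middle together with large elimination of accessibility proves the consistency of ZF, so this combination is very strong. We know of no earlier strongly normalizing calculus with a normal form theorem that contains it.

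\subsection{Outline}

\begin{itemize}
\item Section~\ref{sec:cic} fixes our presentation of \CIC.
\item Section~\ref{sec:ct} defines \CT{} and derives the classical principles.
\item Section~\ref{sec:confluence} proves confluence and subject reduction.
\item Section~\ref{sec:sn} contains the main technical work, which is the proof of strong normalization and of the normal form theorem.
\item Section~\ref{sec:extraction} treats program extraction and representable functions.
\item Section~\ref{sec:conclusions} discusses the limits of the result.
\end{itemize}

\section{The Calculus of Inductive Constructions}\label{sec:cic}

We use eliminators, non-cumulative universes and untyped conversion without $\eta$. It is convenient to have separate binders for products that are propositions and products that are not.

\begin{definition}
The \emph{terms} of \CIC{} are given by the following grammar, where $c$ ranges over the constants introduced below and $i$ over $\mathbb N$. We write $\Prop$ for $\U_0$.
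\[
t,u,A,B ::= x \mid c \mid \U_i \mid \Pi x{:}A.\,B \mid \forall x{:}A.\,B \mid \lambda x{:}A.\,t \mid t\,u
\]
\end{definition}

\begin{definition}\label{def:typing}
The \emph{structural rules} are the following, where $\nabla$ is $\Pi$ or $\forall$ and $\simeq$ is conversion. Contexts are always well-formed, that is, each declared type has a sort in the part that precedes it.
\begin{gather*}
\frac{x:A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{}{\Gamma\vdash\U_i:\U_{i+1}}\qquad
\frac{\Gamma\vdash t:A\quad \Gamma\vdash B:\U_i\quad A\simeq B}{\Gamma\vdash t:B}\\[1ex]
\frac{\Gamma\vdash A:\U_i\quad \Gamma,x:A\vdash B:\U_j\quad j\ge1}{\Gamma\vdash\Pi x{:}A.\,B:\U_{\max(i,j)}}\qquad
\frac{\Gamma\vdash A:\U_i\quad \Gamma,x:A\vdash B:\Prop}{\Gamma\vdash\forall x{:}A.\,B:\Prop}\\[1ex]
\frac{\Gamma\vdash\nabla x{:}A.\,B:\U_i\quad \Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x{:}A.\,t:\nabla x{:}A.\,B}\qquad
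\frac{\Gamma\vdash t:\nabla x{:}A.\,B\quad \Gamma\vdash u:A}{\Gamma\vdash t\,u:B[x:=u]}
\end{gather*}
In addition, a constant with a declared type has that type in every context.
\end{definition}

In the types of constants, $\Pi$ and $\to$ stand for whichever product the sort of the body calls for. A constant whose type mentions universe levels has one copy for each choice of levels. We omit these levels and evident type annotations.

\begin{definition}\label{def:data}
A \emph{datatype} $D$ is declared by a level $\ell\ge1$, a telescope $\vec p$ of parameters, and finitely many constructors. A constructor $c$ has a telescope $\vec a:\vec A$ of fields over $\vec p$, and $r\ge0$ recursive arguments. The $s$-th recursive argument branches over a possibly empty telescope $\vec b:\vec B_s$ over $\vec p,\vec a$. All telescopes must be typable by the structural rules alone, and the types in $\vec A$ and $\vec B_s$ must have sorts of level at most $\ell$. The declaration gives the constants
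\begin{align*}
D &: \Pi\vec p.\ \U_\ell\\
c &: \Pi\vec p\,\vec a\,(f_1:\Pi\vec b{:}\vec B_1.\,D\,\vec p)\cdots(f_r:\Pi\vec b{:}\vec B_r.\,D\,\vec p).\ D\,\vec p\\
\rec &: \Pi\vec p\,(Q:D\,\vec p\to\U_j)\,\vec m\,(d:D\,\vec p).\ Q\,d,
\end{align*}
where $\vec m$ consists of one method for each constructor:
\[
m_c:\Pi\vec a\,\vec f.\ (\Pi\vec b.\,Q\,(f_1\,\vec b))\to\cdots\to(\Pi\vec b.\,Q\,(f_r\,\vec b))\to Q\,(c\,\vec p\,\vec a\,\vec f).
\]
\end{definition}

Nothing is lost by excluding constants from the telescopes, since any type occurring there can be made a parameter. The scheme covers finite types, sums, strong $\Sigma$-types, lists and $W$-types. It also covers $\N:\U_1$, with constructors $0$ and $\Suc$ and eliminator $\nrec$. We write $\overline n$ for $\Suc^n0$.

\begin{definition}
\emph{Equality} and \emph{accessibility} are given by the constants
\begin{align*}
\Id &: \Pi A{:}\U_i.\ A\to A\to\Prop\\
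\J &: \Pi A\,a\,(Q:\Pi b{:}A.\ \Id\,A\,a\,b\to\U_j).\ Q\,a\,\refl\to\Pi b\,e.\ Q\,b\,e\\
\Acc &: \Pi A{:}\U_i.\ (A\to A\to\Prop)\to A\to\Prop\\
\acc &: \forall A\,R\,x.\ (\forall y.\ R\,y\,x\to\Acc\,A\,R\,y)\to\Acc\,A\,R\,x\\
\arec &: \Pi A\,R\,(Q:\Pi x{:}A.\ \Acc\,A\,R\,x\to\U_j).\\
&\qquad\bigl(\Pi x\,f.\ (\Pi y\,h.\ Q\,y\,(f\,y\,h))\to Q\,x\,(\acc\,A\,R\,x\,f)\bigr)\to\Pi x\,p.\ Q\,x\,p
\end{align*}
and by a constant $\refl$ with its own rule: if $\Gamma\vdash\Id\,A\,a\,a:\Prop$, then $\Gamma\vdash\refl:\Id\,A\,a\,a$.
\end{definition}

\begin{definition}
\emph{Reduction} $\to$ is generated, in all positions, by $(\lambda x{:}A.\,t)\,u\to t[x:=u]$ and the \emph{$\iota$-rules}
\begin{align*}
\rec\,\vec p\,Q\,\vec m\,(c\,\vec p\,'\,\vec a\,\vec f) &\to m_c\,\vec a\,\vec f\,g_1\cdots g_r,
 \quad\text{where } g_s:=\lambda\vec b{:}\vec B_s.\ \rec\,\vec p\,Q\,\vec m\,(f_s\,\vec b),\\
\J\,A\,a\,Q\,m\,b\,\refl &\to m,\\
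\arec\,A\,R\,Q\,m\,x\,(\acc\,A'\,R'\,x'\,f) &\to m\,x\,f\,(\lambda y{:}A.\,\lambda h{:}R\,y\,x.\ \arec\,A\,R\,Q\,m\,y\,(f\,y\,h)).
\end{align*}
We write $\tto$ for reduction in zero or more steps and $\simeq$ for the generated equivalence.
\end{definition}

\begin{notation}
We write $a=b$ for $\Id\,A\,a\,b$, and put
\[
\top:=(0=0),\qquad \bot:=(0=\overline1),\qquad \neg A:=A\to\bot,\qquad \exists x{:}A.\,B:=\neg\forall x{:}A.\,\neg B.
\]
Conjunction and disjunction have their usual impredicative definitions.
\end{notation}

Every type $C$ follows from $\bot$: transport the identity function along a family that is $C\to C$ at $0$ and $C$ at $\overline1$.

\section{The \CT-calculus}\label{sec:ct}

We first add the control operators. A label comes with a specification of the numbers that may be thrown to it.

\begin{definition}
The \emph{terms} of \CT{} extend those of \CIC{} by constants $\dn$ and $\br$ and by
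\[
\throw\,\alpha\,t\,u\qquad \catch\,\alpha.\,t\qquad \cert\,\alpha.\,t,
\]
where $\alpha,\beta,\ldots$ are \emph{labels}. Both $\catch$ and $\cert$ bind $\alpha$, and substitution avoids the capture of labels. A \emph{test} is a term of the form $\lambda n{:}\N.\ \Id\,A\,a\,b$. An \emph{exception} is a term of the form
\[
\eps(\alpha,n):=\throw\,\alpha\,\overline n\,\refl.
\]
\end{definition}

\begin{definition}\label{def:control}
A context $\Gamma$ may be extended by $\alpha:P$ if $P$ is a test and $\Gamma\vdash P:\N\to\Prop$. The \emph{control rules} are as follows.
\begin{gather*}
\frac{\alpha:P\in\Gamma\quad \Gamma\vdash t:\N\quad \Gamma\vdash u:P\,t\quad \Gamma\vdash C:\U_i}{\Gamma\vdash\throw\,\alpha\,t\,u:C}\\[1ex]
\frac{\Gamma\vdash P:\N\to\Prop\quad\Gamma,\alpha:P\vdash t:\bot}{\Gamma\vdash\catch\,\alpha.\,t:\N}\qquad
\frac{\Gamma\vdash P:\N\to\Prop\quad\Gamma,\alpha:P\vdash t:\bot}{\Gamma\vdash\cert\,\alpha.\,t:P\,(\catch\,\alpha.\,t)}
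\end{gather*}
\end{definition}

So $\catch$ returns the number that was thrown, and $\cert$ certifies that it passes the test. A body that should return normally ends by throwing its result.

The rules for accessibility need some abbreviations.

\begin{notation}\label{not:chains}
We write $t::u$ for $\nrec\,Q\,t\,(\lambda n\,\_.\ u\,n)$, where the motive $Q$ is read off from the intended type. Whatever $Q$ is, we have $(t::u)\,0\tto t$ and $(t::u)\,(\Suc\,n)\tto u\,n$. For $A:\U_i$ and $R:A\to A\to\Prop$ we put
\begin{align*}
\Desc(x,f)&:=\forall n{:}\N.\ R\,(f\,n)\,((x::f)\,n)\\
\NoDesc(x)&:=\forall f{:}\N\to A.\ \neg\Desc(x,f)\\
k\langle y,h\rangle&:=\lambda f\,g.\ k\,(y::f)\,(h::g)\\
\step&:=\lambda z\,q\,f\,g.\ q\,(f\,0)\,(g\,0)\,(\lambda n.\,f\,(\Suc\,n))\,\bigl(g\,\overline1::\lambda n.\,g\,(\Suc\,(\Suc\,n))\bigr)\\
\nd(x,p)&:=\arec\,A\,R\,(\lambda z\,\_.\ \NoDesc(z))\,(\lambda z\,\_.\ \step\,z)\,x\,p\\
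\wf(x,k)&:=\br\,A\,R\,x\,k\,\bigl(\cert\,\alpha.\ k\,\eps(\alpha,0)\,\eps(\alpha,0)\bigr).
\end{align*}
\end{notation}

The proposition $\NoDesc(x)$ says that no infinite chain descends from $x$. We call the last argument of $\br$ its \emph{guard}.

\begin{definition}
The new constants have the types
\[
\dn:\forall X{:}\Prop.\ \neg\neg X\to X,\qquad
\br:\forall A\,R\,x.\ \NoDesc(x)\to\top\to\Acc\,A\,R\,x.
\]
\end{definition}

\begin{fact}\label{fact:macros}
The abbreviations have the following types.
\begin{enumerate}
\item If $k:\NoDesc(x)$, $y:A$ and $h:R\,y\,x$, then $k\langle y,h\rangle:\NoDesc(y)$.
\item $\step:\forall z.\ (\forall y.\ R\,y\,z\to\NoDesc(y))\to\NoDesc(z)$.
\item If $p:\Acc\,A\,R\,x$, then $\nd(x,p):\NoDesc(x)$.
\item If $k:\NoDesc(x)$, then $\wf(x,k):\Acc\,A\,R\,x$.
\end{enumerate}
The derivations for (1) and (2) use neither $\Acc$ nor $\br$.
\end{fact}

\begin{proof}
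In (1) the motive of $h::g$ is $\lambda n.\ R\,((y::f)\,n)\,((x::(y::f))\,n)$. It gives the type of $h$ at $0$ and the type of $g\,n$ at $\Suc\,n$. In (2) the motive is $\lambda n.\ R\,(f'\,n)\,((f\,0::f')\,n)$ with $f':=\lambda n.\,f\,(\Suc\,n)$. Item (3) follows from (2). In (4) we declare $\alpha:\lambda n.\,\top$.
\end{proof}

The constants $\rec$, $\J$, $\arec$, $\dn$ and $\br$ are called \emph{eliminators}. The \emph{arity} of an eliminator is the number of its arguments in the left-hand sides of its rules.

\begin{definition}\label{def:reduction}
A \emph{singular context} is one of the following, where $j\ge0$ and $e$ is an eliminator whose arity exceeds the length of $\vec t$ by one.
\[
E::=\Box\,u\mid e\,\vec t\,\Box\mid\throw\,\alpha\,(\Suc^j\,\Box)\,u\mid\throw\,\alpha\,\overline n\,\Box
\]
Reduction, and hence conversion, is extended by these rules, in which $\mathsf h$ is $\catch$ or $\cert$.
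\begin{align*}
\catch\,\alpha.\,\eps(\alpha,n)&\to\overline n\tag{catch}\\
\cert\,\alpha.\,\eps(\alpha,n)&\to\refl\tag{cert}\\
\mathsf h\,\alpha.\,\eps(\beta,n)&\to\eps(\beta,n)\qquad\text{if }\beta\ne\alpha\tag{pass}\\
E[\eps(\beta,n)]&\to\eps(\beta,n)\tag{abort}\\
\dn\,(\forall x{:}A.\,B)&\to\lambda k\,x.\ \dn\,B\,(\lambda q.\ k\,(\lambda f.\ q\,(f\,x)))\tag{$\dn\forall$}\\
\dn\,(\Id\,A\,a\,b)&\to\lambda k.\ \cert\,\alpha.\ k\,(\lambda e.\ \throw\,\alpha\,0\,e)\tag{$\dn\Id$}\\
\dn\,(\Acc\,A\,R\,x)&\to\lambda k.\ \wf\bigl(x,\ \lambda f\,g.\ k\,(\lambda p.\ \nd(x,p)\,f\,g)\bigr)\tag{$\dn\Acc$}\\
\br\,A\,R\,x\,k\,\refl&\to\acc\,A\,R\,x\,\bigl(\lambda y\,h.\ \wf(y,k\langle y,h\rangle)\bigr)\tag{$\br$}
\end{align*}
\end{definition}

Unlike in $\lambda\mu^{\mathbf T}$, the successor is lazy and $\nrec$ fires on every term $\Suc\,t$, as dependent type checking requires. Numbers are evaluated fully only when they are thrown.

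\begin{theorem}\label{thm:classical}
For every level $i$, the following propositions have closed proofs in \CT.
\begin{gather*}
\forall X{:}\Prop.\ X\vee\neg X\\
\forall (A:\U_i)\,(R:A\to A\to\Prop).\ (\forall x.\,\exists y.\ R\,y\,x)\to\forall x.\,\exists f{:}\N\to A.\ \Desc(x,f)
\end{gather*}
\end{theorem}

\begin{proof}
For the first, apply $\dn$ to the intuitionistic proof of $\neg\neg(X\vee\neg X)$. For the second, the hypothesis gives $\forall x.\,\neg\Acc\,A\,R\,x$ by $\arec$. The goal at $x$ unfolds to $\neg\NoDesc(x)$, which now follows from Fact~\ref{fact:macros}(4).
\end{proof}

By $\dn$, our $\exists$ is equivalent to the impredicative existential quantifier. Thus a \CIC{} development that assumes these two axioms becomes a development without assumptions in \CT, by substitution.

\begin{example}
The product with early exit of~\cite{GKM13} can now be written together with its specification. Given $f:\N\to\N$, let $\mathit{prod}\,0:=\overline1$ and $\mathit{prod}\,(\Suc\,i):=\mathit{prod}\,i*f\,i$. Assume $n:\N$ and $\alpha:\lambda m.\ m=\mathit{prod}\,n$, and define by recursion
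\[
\mathit{loop}:\Pi i{:}\N.\ (\mathit{prod}\,i=0\to\mathit{prod}\,n=0)\to\Sigma m{:}\N.\ m=\mathit{prod}\,i.
\]
At $\Suc\,i$ the loop inspects $f\,i$. If this is zero, its hypothesis yields $e:0=\mathit{prod}\,n$ and it runs $\throw\,\alpha\,0\,e$. Otherwise it calls itself at $i$ and multiplies. Let $t:\bot$ be the term that throws the two components of $\mathit{loop}\,n\,(\lambda e.\,e)$ to $\alpha$. Then $\lambda n.\,\catch\,\alpha.\,t$ is the program, and $\lambda n.\,\cert\,\alpha.\,t$ proves that it computes $\mathit{prod}$.
\end{example}

\section{Confluence and subject reduction}\label{sec:confluence}

Since no eliminator is ever captured, the rules have no critical pairs.

\begin{theorem}\label{thm:confluence}
Reduction is confluent on the raw terms of \CT.
\end{theorem}

\begin{proof}
Every left-linear combinatory reduction system without overlaps is confluent~\cite{KOR93}. Our rules form a combinatory reduction system, with one rule for each $n$ and $j$. The side condition of (pass) is expressed by letting $\beta$ be a metavariable that does not take the bound label as an argument. The rules are left-linear.

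Apart from metavariables and labels, the proper subterms of left-hand sides are abstractions, products, exceptions, applications of constants other than eliminators, and eliminators with too few arguments. No instance of these is a redex. In particular an exception is not a redex, because $\overline n$ is not of the form $\Suc^j\eps$ and $\refl$ is not an exception. Two left-hand sides with the same head differ in the shape of an inspected argument, or in whether the thrown label is the bound one. So there are no overlaps.
\end{proof}

Consequently products, datatypes, $\Id$ and $\Acc$ are injective up to conversion. Weakening, substitution, generation, conversion of contexts, and the fact that every inhabited type has a sort now follow by the same inductions as for pure type systems~\cite{Bar92}. Here one uses that each new term former has a single typing rule and that tests are closed under substitution.

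\begin{lemma}\label{lem:exception}
Let $\beta:P\in\Gamma$, where $P$ is $\lambda z{:}\N.\ \Id\,A\,a\,b$, and let $\Gamma\vdash C:\U_i$. The following are equivalent:
\[
\text{(1) }\Gamma\vdash\eps(\beta,n):C,\qquad
\text{(2) }\Gamma\vdash\refl:P\,\overline n,\qquad
\text{(3) }a[z:=\overline n]\simeq b[z:=\overline n].
\]
\end{lemma}

\begin{proof}
By generation (1) and (2) are equivalent, and (2) implies (3) by generation and injectivity. Given (3), the typing of $P$ shows that $(\Id\,A\,a\,a)[z:=\overline n]$ is a proposition. It is convertible to $P\,\overline n$, which gives (2).
\end{proof}

\begin{theorem}\label{thm:sr}
If $\Gamma\vdash t:C$ and $t\to t'$, then $\Gamma\vdash t':C$.
\end{theorem}

\begin{proof}
By induction on the derivation. Steps in subterms are handled as usual. A step under $\cert\,\alpha$ changes the type $P\,(\catch\,\alpha.\,t)$ into a convertible one. At the root there are the following cases.
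\begin{enumerate}
\item For $\beta$ and $\iota$ we use generation and substitution. By injectivity, the parameters and indices of the constructor are convertible to those of the eliminator.
\item In (abort) and (pass) the exception is well-typed where it stands, so condition (3) of Lemma~\ref{lem:exception} holds. That condition depends only on the declaration of $\beta$, which is in $\Gamma$. Hence the exception has type $C$ in $\Gamma$.
\item The rule (catch) is immediate. For (cert), the same lemma gives $\Gamma\vdash\refl:P\,\overline n$, and $P\,\overline n\simeq P\,(\catch\,\alpha.\,\eps(\alpha,n))$.
\item For ($\dn\forall$), generation gives $\Gamma,x:A\vdash B:\Prop$, and we take $q:\neg B$ and $f:\forall x{:}A.\,B$. For ($\dn\Id$), declare $\alpha:\lambda n.\ \Id\,A\,a\,b$ with $n$ fresh. For ($\dn\Acc$) and ($\br$), use Fact~\ref{fact:macros}.\qedhere
\end{enumerate}
\end{proof}

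\section{Strong normalization of \CT}\label{sec:sn}

Large elimination forces us to interpret terms as well as types. Moreover, a type defined by $\arec$ depends on how a proof behaves, since that proof may throw. We therefore give every term a value that records its conversion class. For a proof, the value is just that class.

\subsection{Closed terms and semantic types}

\begin{definition}
A \emph{label constant} is a pair $a=(S,\xi)$ with $S\subseteq\mathbb N$ and $\xi<\omega_1$. We call $S$ its \emph{colour}. \emph{Extended terms} are generated inductively like terms, with two additions.
\begin{enumerate}
\item A label constant may stand for the label of a $\throw$. It behaves like a free label.
\item For each label constant $b$, infinite sequence $\sigma$ of closed extended terms, and $i\in\mathbb N$, there is an \emph{oracle} $o_i=o_i^{b,\sigma}$. It is an eliminator of arity one. Besides (abort), it has the rules $o_i\,0\to\sigma_i$ and $o_i\,(\Suc\,t)\to o_{i+1}\,t$.
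\end{enumerate}
Here \emph{closed} means without free variables or free labels, and $\Lambda$ is the set of closed extended terms. The \emph{support} of a term is the set of label constants in it. For $o_i^{b,\sigma}$ we count the \emph{tag} $b$ and the supports of all $\sigma_j$.
\end{definition}

The proof of Theorem~\ref{thm:confluence} applies to extended terms. Supports are countable and do not grow under reduction. An oracle is a single symbol, so reduction is finitely branching, and we can argue by induction on the maximal length of the reductions of a strongly normalizing (SN) term. A term is SN as soon as one of its substitution instances is.

\begin{definition}
A term of $\Lambda$ is \emph{canonical} if it is a sort, a product, an abstraction, an exception, or of the form $c\,\vec t$, where either $c$ is not an eliminator or $\vec t$ is shorter than its arity. Otherwise it is \emph{neutral}.
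\end{definition}

\begin{fact}\label{fact:neutral}
A canonical term only reduces to canonical terms of the same shape, and exceptions are normal. If $t$ is neutral, then $t\,u$ is neutral and is not itself a redex. The same holds for a fully applied eliminator whose last argument is $t$.
\end{fact}

\begin{definition}
Let $[t]$ be the conversion class of $t\in\Lambda$. An exception $\eps(a,n)$ is \emph{admissible} if $n$ belongs to the colour of $a$, and its class is then called \emph{dead}. A \emph{value} $v$ is either a class, in which case it is \emph{bare}, or a pair of a class containing no exception and an arbitrary set, in which case it is \emph{structured}. Its class is written $\cl(v)$. A value is \emph{proper} if it is structured or dead.
\end{definition}

We shall use structured values for functions, types and constructors, and take these three kinds to be tagged apart.

\begin{definition}
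A \emph{semantic type} $\cA$ is a set of pairs $(t,v)$ of a term in $\Lambda$ and a value, written $t\Vdash_\cA v$ and read ``$t$ realizes $v$'', with the following properties. We write $|\cA|$ for the set of realized values.
\begin{enumerate}
\item[(S1)] If $t\Vdash v$, then $t$ is SN and $[t]=\cl(v)$.
\item[(S2)] If $t\Vdash v$ and $t\to t'$, then $t'\Vdash v$.
\item[(S3)] If $t$ is neutral and not normal, and all its one-step reducts realize $v$, then $t\Vdash v$.
\item[(S4)] An exception realizes its class if and only if it is admissible.
\item[(S5)] All values in $|\cA|$ are bare ($\cA$ is \emph{propositional}), or all are proper ($\cA$ is \emph{informative}).
\end{enumerate}
For propositional $\cA$ we abbreviate $t\Vdash_\cA[t]$ to $t\in\cA$.
\end{definition}

Let $\Dead$ consist of the pairs $(t,[t])$ with $t$ SN and $[t]$ dead. This is a semantic type of both kinds. It is contained in every semantic type, by induction on reductions: by confluence and Fact~\ref{fact:neutral}, a member is either an admissible exception, or neutral and not normal.

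Let $X$ be a set of pairs satisfying (S1), (S2) and (S5), whose terms are canonical and are not exceptions. We write $X^\dagger$ for the closure of $X\cup\Dead$ under (S3). This is a semantic type. Its canonical members are those of $X$ and the admissible exceptions, and each of its members has a canonical normal form. We put $\True:=\{(\refl,[\refl])\}^\dagger$.

\begin{definition}
A \emph{function value} is a structured value $\varphi=([t],\cA,g)$, where $g$ maps each $v\in|\cA|$, say of class $[u]$, to a proper value of class $[t\,u]$. We put $\varphi\cdot v:=g(v)$. For bare $\varphi=[t]$ we put $\varphi\cdot v:=[t\,u]$.

Let $\cB$ be a family of semantic types indexed by $|\cA|$. Say that $t$ \emph{tracks} $\varphi$ if $[t]=\cl(\varphi)$, and $t\,u\Vdash_{\cB(v)}\varphi\cdot v$ whenever $u\Vdash_\cA v$. For propositional and informative families respectively, we define
\begin{align*}
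\forall(\cA,\cB)&:=\{(t,[t])\mid t\text{ tracks }[t]\},\\
\Pi(\cA,\cB)&:=\Dead\cup\{(t,\varphi)\mid t\text{ tracks the function value }\varphi\text{ with domain }\cA\}.
\end{align*}
We write $\cA\Rightarrow\cB$ for $\forall(\cA,\cB)$ with a constant family, and $\neg\cA$ for $\cA\Rightarrow\Dead$.
\end{definition}

\begin{lemma}\label{lem:basic}
Both products are semantic types, and the following hold.
\begin{enumerate}
\item[(App)] If $t$ realizes $\varphi$ in a product, then $t$ tracks $\varphi$.
\item[(Abs)] Let $A$ be SN, and let $b[x:=u]\Vdash_{\cB(v)}g(v)$ whenever $u\Vdash_\cA v$. Then $t:=\lambda x{:}A.\,b$ realizes $[t]$ in $\forall(\cA,\cB)$, respectively $([t],\cA,g)$ in $\Pi(\cA,\cB)$.
\item[(Head)] Let $e\,\vec t$ be a fully applied eliminator with SN arguments, which becomes a redex when the arguments are normalized. Suppose that the contractum of every redex $e\,\vec t\,'$ with $\vec t\tto\vec t\,'$ realizes $v$ in $\cA$. Then $e\,\vec t\Vdash_\cA v$. In particular, $e\,\vec t\in\Dead$ if the last argument is in $\Dead$.
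\end{enumerate}
\end{lemma}

\begin{proof}
For the products, (S1) holds because $\cA$ is not empty, and (S2) and (S5) are clear. For (S3), one shows $t\,u\Vdash\varphi\cdot v$ by induction on the reductions of $u$, using Fact~\ref{fact:neutral}. For (S4), note that $\eps\,u$ is SN and reduces to $\eps$.

(App) needs an argument only for the part $\Dead$ of $\Pi(\cA,\cB)$, where it follows from $\Dead\subseteq\neg\cA$. In (Abs) the body $b$ is SN because it has an SN instance. Then $(\lambda x{:}A.\,b)\,u\Vdash g(v)$ follows from (S2) and (S3) by induction on the reductions of $A$, $b$ and $u$. Similarly, (Head) follows from (S3) by induction on the reductions of $\vec t$.
\end{proof}

We come to the sorts. The one new requirement is that a proposition must come with a working double negation elimination. Fix inaccessible cardinals $\kappa_1<\kappa_2<\cdots$, and note that $\Lambda\in V_{\kappa_1}$.

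\begin{definition}
A \emph{type value} is a dead value $T$, with $\El\,T:=\Dead$, or a structured value $T=([t],\cA)$ with $\cA$ a semantic type, and then $\El\,T:=\cA$. The set $\cU_i$ consists of $\Dead$ and of the pairs $(t,([t],\cA))$ such that $t$ is SN and not convertible to an exception, and
\begin{itemize}
\item for $i\ge1$: $\cA$ is informative and $\cA\in V_{\kappa_i}$;
\item for $i=0$: $\cA$ is propositional and $\dn\,t\in\neg\neg\cA\Rightarrow\cA$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:universe}
$\cU_i$ is an informative semantic type in $V_{\kappa_{i+1}}$. If $t\Vdash_{\cU_0}T$, then $\dn\,t\in\neg\neg\El\,T\Rightarrow\El\,T$.
\end{fact}

\begin{proof}
For (S3) in $\cU_0$, note that if $t$ is neutral, then $\dn\,t$ is neutral and its only reducts are the $\dn\,t'$ with $t\to t'$. The second claim holds by definition for structured $T$, and by (Head) for dead $T$.
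\end{proof}

\subsection{Denotations}

Conversion is untyped, so we interpret raw terms, and we do so by a relation. Fix a partial \emph{assignment} of structured values $\sem c$, of class $[c]$, to constants other than $\dn$ and $\br$. A \emph{valuation} $\rho$ maps variables to values and labels to label constants. Let $[t]_\rho$ be the class obtained from $t$ by replacing each free label $\alpha$ by $\rho(\alpha)$, and each free variable $x$ by a member of $\cl(\rho(x))$.

\begin{definition}\label{def:den}
The relation $t\den_\rho v$, read ``$t$ denotes $v$'', is generated by these clauses.
\begin{enumerate}
\item[(a)] $t\den_\rho[t]_\rho$ for every $t$.
\item[(b)] $x\den_\rho\rho(x)$ and $\U_i\den_\rho([\U_i],\cU_i)$, and $c\den_\rho\sem c$ if $\sem c$ is defined.
\item[(c)] If $t\den_\rho\varphi$, $u\den_\rho v$ and $\varphi\cdot v$ is defined, then $t\,u\den_\rho\varphi\cdot v$.
\item[(d)] Let $A$ denote a type value $T$, put $\cA:=\El\,T$, and let $b\den_{\rho[x:=v]}g(v)$ with $g(v)$ proper for all $v\in|\cA|$. Then $\lambda x{:}A.\,b\den_\rho([\lambda x{:}A.\,b]_\rho,\cA,g)$.
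\item[(e)] If in (d) all $g(v)$ are type values and $\nabla(\cA,\El\circ g)$ is defined, then $\nabla x{:}A.\,b\den_\rho([\nabla x{:}A.\,b]_\rho,\nabla(\cA,\El\circ g))$.
\item[(f)] If $[\catch\,\alpha.\,t]_\rho=[\overline n]$ and $\overline n\den_\rho v$, then $\catch\,\alpha.\,t\den_\rho v$.
\end{enumerate}
The assignment is \emph{coherent} if every structured denotation of an $\iota$-redex is also a denotation of its contractum.
\end{definition}

The empty assignment is coherent, since no $\iota$-redex then has a structured denotation.

\begin{lemma}\label{lem:den}
Denotations have the following properties.
\begin{enumerate}
\item Every denotation of $t$ has class $[t]_\rho$, and at most one is proper. Hence $t$ has at most one denotation in $|\cA|$, for each semantic type $\cA$.
\item If $u\den_\rho v$ and $b\den_{\rho[x:=v]}w$, then $b[x:=u]\den_\rho w$.
\item If the assignment is coherent, $t\den_\rho v$ and $t\to t'$, then $t'\den_\rho v$.
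\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on the derivation of a denotation.

(1) The claim about classes is immediate. If $[t]_\rho$ contains an exception, it is the only value of its class. Otherwise a proper denotation is structured. It then comes from the clause that fits the shape of $t$, applied to denotations that are unique by induction. The last claim follows by (S5).

(2) Every clause is preserved, because $[b[x:=u]]_\rho=[b]_{\rho[x:=v]}$ and denotations depend only on free variables and labels.

(3) We have $[t]_\rho=[t']_\rho$, so we may assume that $v$ is structured. Steps in subterms follow by induction, and do not affect (f). At the root, a $\beta$-step is covered by (d) and part (2), an $\iota$-step by coherence, and (catch) by (f). The other redexes have no structured denotation. For (pass) and (abort) the class contains an exception, and terms headed by $\cert$, $\dn$ or $\br$ denote only bare values.
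\end{proof}

If $A$ denotes a type value $T$ under $\rho$, we write $\sem A_\rho$ for $\El\,T$.

\begin{definition}
Let $\theta$ map variables to terms of $\Lambda$ and labels to label constants. We write $(\theta,\rho)\models\Gamma$ if the following hold.
\begin{itemize}
\item For $x:A\in\Gamma$, the type $\sem A_\rho$ is defined and $\theta(x)$ realizes $\rho(x)$ in it.
\item For $\alpha:P\in\Gamma$, we have $\theta(\alpha)=\rho(\alpha)$, and its colour is the set of $n$ such that $\sem{P\,\overline n}_\rho$ is defined and contains $\refl$.
\end{itemize}
A judgment $\Gamma\vdash t:A$ is \emph{valid} if, whenever $(\theta,\rho)\models\Gamma$, the type $\sem A_\rho$ is defined and $t\theta$ realizes some denotation of $t$ in it. A constant is \emph{valid} if its typing axiom is.
\end{definition}

\begin{lemma}\label{lem:structural}
For a coherent assignment, the structural rules preserve validity.
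\end{lemma}

\begin{proof}
Let $(\theta,\rho)\models\Gamma$. Variables are immediate, and sorts follow from Fact~\ref{fact:universe}.

\emph{Conversion.} The types $A$ and $B$ have a common reduct, which denotes both of their type values. These are equal by Lemma~\ref{lem:den}.

\emph{Application.} A product is never dead, so its type value comes from clause (e). Now use (App), clause (c), and Lemma~\ref{lem:den}(2) for the type $B[x:=u]$.

\emph{Abstraction.} By the first premise the product denotes some $\nabla(\cA,\cB)$, and $A\theta$ is SN. For $u\Vdash_\cA v$, the second premise says that $t\theta[x:=u]$ realizes in $\cB(v)$ a denotation of $t$ under $\rho[x:=v]$. By Lemma~\ref{lem:den}(1) this denotation depends only on $v$. Apply (Abs), together with clause (d) for $\Pi$ and clause (a) for $\forall$.

\emph{Products.} The premises give $\cA$ and a family $\cB$ of the right kind, so (e) applies. They also show that the instance of the product is SN. For $\Pi$, the bound on size follows from inaccessibility.

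For $\forall$, put $\cD:=\forall(\cA,\cB)$. We must show $\dn\,((\forall x{:}A.\,B)\theta)\in\neg\neg\cD\Rightarrow\cD$. By (Head) it suffices to consider the contractum of $\dn\,(\forall x{:}A'.\,B')$ for a reduct of the product. Its annotations are SN, so we can use (Abs) repeatedly. Let $k\in\neg\neg\cD$ and $u\Vdash_\cA v$. For $q\in\neg\cB(v)$ we have $\lambda f.\,q\,(f\,u)\in\neg\cD$, and hence
\[
\lambda q.\ k\,(\lambda f.\ q\,(f\,u))\in\neg\neg\cB(v).
\]
By (S2), the term $B'[x:=u]$ realizes in $\cU_0$ a value $T$ with $\El\,T=\cB(v)$. By Fact~\ref{fact:universe}, $\dn\,(B'[x:=u])$ therefore maps the displayed term into $\cB(v)$.
\end{proof}

\subsection{Inductive types}

We now define the assignment. We say that $\vec t$ realizes $\vec v$ \emph{along} a telescope if each $t_j$ realizes $v_j$ in the denotation of the $j$-th type under the earlier values. A bold letter stands for a value realized by the corresponding term.

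Constants that are proofs are assigned no value, and denote their class. For any other constant $c$ it suffices to give its result on all $\vec v$ realized along its argument telescope, and to take for $\sem c$ the curried function value. In either case $c$ is valid if $c\,\vec t$ always realizes the result in the denotation of its target type. For a proof, the result is $[c\,\vec t\,]$.

\paragraph{Datatypes.}
Lemma~\ref{lem:structural}, for the empty assignment, applies to the telescopes of a datatype $D$. So their types have denotations, and the instances of these types by realizers are SN. Fix parameter values $\vec{\val p}$. For an informative type $\mathcal X$, let $C(\mathcal X)$ be the set of pairs
\[
\bigl(c\,\vec p\,\vec a\,\vec f,\ ([c\,\vec p\,\vec a\,\vec f],c,\vec{\val a},\vec{\val f})\bigr)
\]
such that the $\vec p$ are SN members of the classes of $\vec{\val p}$, the $\vec a$ realize $\vec{\val a}$ along $\vec A$, and each $f_s$ realizes $\val f_s$ in the iterated product over $\vec B_s$ with codomain $\mathcal X$. The operation $C$ is monotone. Put
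\[
\cD^\xi:=\Bigl(\bigcup_{\eta<\xi}C(\cD^\eta)\Bigr)^\dagger.
\]
This increasing sequence is constant from any infinite regular cardinal that exceeds, for all $\vec{\val a}$ and $s$, the number of realized tuples along $\vec B_s$. There is such a cardinal below $\kappa_\ell$. So the limit $\cD$ satisfies $\cD=C(\cD)^\dagger$ and lies in $V_{\kappa_\ell}$. The result of $\sem D$ is $([D\,\vec p],\cD)$, and that of $\sem c$ is the constructor value displayed above.

We write $\cN$ for the semantic type of $\N$, and $\val n$ for the proper denotation of $\overline n$. By induction on the stages, if $t\Vdash_\cN v$, then either $t\tto\overline n$ and $v=\val n$, or the normal form of $t$ is $\Suc^j\eps$ with $\eps$ admissible.

For $\rec$, fix $\vec{\val p}$, $\val Q$ and $\vec{\val m}$. Its result $r(v)$ is $v$ if $v$ is dead, and otherwise
\begin{equation}\label{eq:rec}
r(K,c,\vec{\val a},\vec{\val f}):=\val m_c\cdot\vec{\val a}\cdot\vec{\val f}\cdot\val g_1\cdots\val g_r.
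\end{equation}
Here $\val g_s$ is the curried function value $\vec{\val b}\mapsto r(\val f_s\cdot\vec{\val b})$, whose class is that of the term $g_s$ in the $\iota$-rule. If the motive is propositional, $\val g_s$ is just that class. Lemma~\ref{lem:inductive} shows that \eqref{eq:rec} is defined.

\paragraph{Equality.}
The result of $\sem\Id$ at $\val A,\val a,\val b$ is the type value of class $[\Id\,A\,a\,b]$ whose semantic type is $\True$ if $\val a=\val b$, and $\Dead$ otherwise. Thus $\sem\top=\True$ and $\sem\bot=\Dead$. The result of $\J$ is the value $\val m$ of its method if the last argument is $[\refl]$. Otherwise the last argument is dead, and it is the result.

\paragraph{Accessibility.}
Fix $\val A$ and $\val R$, and put $\cA:=\El\,\val A$ and $\cR(w,v):=\El(\val R\cdot w\cdot v)$. For $v\in|\cA|$, let $\cW^\xi(v)$ be $X^\dagger$, where $X$ consists of the following terms $\acc\,A\,R\,x\,f$, each paired with its class. The terms $A$, $R$, $x$ are SN members of the classes of $\val A$, $\val R$, $v$, and for some $\eta<\xi$
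\[
f\in\forall\bigl(\cA,\ w\mapsto\cR(w,v)\Rightarrow\cW^\eta(w)\bigr).
\]
This increasing sequence of families becomes constant, with limit $\cW$. The result of $\sem\Acc$ is $([\Acc\,A\,R\,x],\cW(v))$. The result $r(v,K)$ of $\arec$ is $K$ if $K$ is dead, and otherwise
\begin{equation}\label{eq:arec}
r(v,[\acc\,A\,R\,x\,f]):=\val m\cdot v\cdot[f]\cdot\val g.
\end{equation}
Here $\val g$ maps $w$ and $[h]$ to $r(w,[f\,y\,h])$ for $y\in\cl(w)$, with the same conventions as in \eqref{eq:rec}. By confluence, the class $[f]$ is determined by $[\acc\,A\,R\,x\,f]$.

\begin{lemma}\label{lem:inductive}
This assignment is well-defined and coherent. All datatypes with their constructors and recursors are valid, and so are $\J$, $\acc$ and $\arec$. The rule for $\refl$ preserves validity.
\end{lemma}

\begin{proof}
The denotations of the types of these constants can be read off from Definition~\ref{def:den}. We do not need to know yet that $\Id$ and $\Acc$ take values in $\cU_0$, because propositions formed with them do not occur as arguments in these types. Validity of $D$, $c$ and $\acc$ holds by construction. In $\Id\,A\,a\,a$ both copies of $a$ have the same denotation in $|\sem A|$, which settles $\refl$.

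For $\rec$ we prove the following by induction on $\xi$. If $d$ realizes $v$ in $\cD^\xi$, then $r(v)$ is defined, and $\rec\,\vec p\,Q\,\vec m\,d$ realizes it in $\El(\val Q\cdot v)$, for all realizers $\vec p,Q,\vec m$ of the fixed values. We use (Head), which settles dead $v$. For structured $v$, a canonical reduct of $d$ is a term $c\,\vec p\,'\,\vec a\,\vec f$ that realizes $v$ in $C(\cD^\eta)$ for some $\eta<\xi$. By the induction hypothesis and (Abs), each $g_s$ realizes $\val g_s$ in the type that $\val m_c$ expects. So \eqref{eq:rec} is defined and independent of the realizers, and by (App) the contractum realizes it.

The argument for $\arec$ is the same, by induction on the stage $\xi$ at which the last argument lies in $\cW^\xi(v)$, for all $v$ at once. For $\J$ we use (Head) again. If the last argument reduces to $\refl$, then $\val a=\val b$, so the method lies in the required type.

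For coherence, suppose that $\rec\,\vec p\,Q\,\vec m\,(c\,\vec p\,'\,\vec a\,\vec f)$ has a structured denotation. It arises from $\sem\rec$ by clause (c), so it is $r(v)$ for a denotation $v\in|\cD|$ of the last argument. This $v$ is not dead, so it arises from $\sem c$. Hence $v=(K,c,\vec{\val a},\vec{\val f})$, where $\vec a$ and $\vec f$ denote $\vec{\val a}$ and $\vec{\val f}$. Since $v\in|\cD|$, these values lie in the types determined by $\vec{\val p}$. By Lemma~\ref{lem:den}(2) for the annotations, and clauses (c) and (d), each $g_s$ denotes $\val g_s$. So the contractum denotes the right-hand side of \eqref{eq:rec}.

For $\arec$ and $\J$ the last argument lies in a propositional type, so the denotation used for it is its class. For $\J$ the claim is then immediate. For $\arec$, the terms $f$ and $f\,y\,h$ denote their classes by clause (a), and the contractum denotes the right-hand side of \eqref{eq:arec} as before.
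\end{proof}

\subsection{Control operators}

\begin{lemma}\label{lem:control}
Let $a$ be a label constant of colour $S$.
\begin{enumerate}
\item Let $t$ be a realizer in $\cN$ and $u\in\True$, and suppose that $n\in S$ if $t\tto\overline n$ and $u\tto\refl$. Then $\throw\,a\,t\,u\in\Dead$.
\item Let $s[\alpha:=a]\in\Dead$. Then either $\catch\,\alpha.\,s$ and $\cert\,\alpha.\,s$ are both in $\Dead$, or there is an $n\in S$ with $s\tto\eps(\alpha,n)$, $\catch\,\alpha.\,s\Vdash_\cN\val n$ and $\cert\,\alpha.\,s\in\True$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the reductions of $t$ and $u$. If $\throw\,a\,t\,u$ is an exception, it is admissible by assumption. Otherwise it is neutral, and in view of the possible normal forms of $t$ and $u$ it is not normal. A step at the root yields an admissible exception taken from $t$ or $u$. So (S3) applies.

(2) Replacing a free label by a label constant neither creates nor destroys redexes. Hence $s$ is SN, and its normal form is either an admissible exception or $\eps(\alpha,n)$ with $n\in S$. The terms $\catch\,\alpha.\,s$ and $\cert\,\alpha.\,s$ are neutral, and they are redexes exactly when $s$ is normal. The claim follows from (S3) by induction on the reductions of $s$.
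\end{proof}

\begin{lemma}\label{lem:noacc}
The control rules preserve validity, and $\Id$ and $\dn$ are valid. Hence every judgment derivable without $\Acc$ and $\br$ is valid.
\end{lemma}

\begin{proof}
For $\throw\,\alpha\,t\,u$, the term $P\,t$ reduces to an equation, so $\sem{P\,t}_\rho$ is $\True$ or $\Dead$. If $t\theta\tto\overline n$, then $t$ denotes $\val n$, and $\sem{P\,t}_\rho=\sem{P\,\overline n}_\rho$ by clause (c). If also $u\theta\tto\refl$, then $n$ is in the colour of $\theta(\alpha)$. By Lemma~\ref{lem:control}(1) the instance of the throw is in $\Dead$, and so it realizes its class in every type.

For $\catch$ and $\cert$, extend $\theta$ and $\rho$ by sending $\alpha$ to a constant of the required colour. Since $\sem\bot=\Dead$, Lemma~\ref{lem:control}(2) applies. In its first case both terms are in $\Dead$. The type of the $\cert$ then has a denotation, because $P$ denotes a function on all of $|\cN|$. In its second case the $\catch$ denotes $\val n$ by clause (f). The type of the $\cert$ is then $\sem{P\,\overline n}_\rho$, which is $\True$ because $n$ is in the colour.

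For $\Id$, let $\mathcal I\in\{\True,\Dead\}$ be the semantic type at the given arguments. We must show $\dn\,(\Id\,A\,t\,u)\in\neg\neg\mathcal I\Rightarrow\mathcal I$. Let $a$ have colour $\mathbb N$ if $\mathcal I=\True$, and colour $\emptyset$ otherwise. By Lemma~\ref{lem:control}(1) and (Abs) we have $\lambda e.\ \throw\,a\,0\,e\in\neg\mathcal I$. So for $k\in\neg\neg\mathcal I$, Lemma~\ref{lem:control}(2) gives
\[
\cert\,\alpha.\ k\,(\lambda e.\ \throw\,\alpha\,0\,e)\in\mathcal I.
\]
We conclude by (Abs) and (Head). Finally, $\dn$ is valid by Fact~\ref{fact:universe}.
\end{proof}

\subsection{Classical proofs of accessibility}

It remains to treat $\br$ and $\Acc$. This is where the oracles are needed, because an infinite descending chain need not be definable by an ordinary term.

\begin{lemma}\label{lem:oracle}
Let $\sigma_j\Vdash_{\cA_j}v_j$ for all $j$, and let $t\Vdash_\cN v$. If $v=\val n$, then $o_i^{b,\sigma}\,t$ realizes $v_{i+n}$ in $\cA_{i+n}$. If $v$ is not of this form, then $o_i^{b,\sigma}\,t\in\Dead$.
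\end{lemma}

\begin{proof}
By (Head) and induction on the number of successors in the normal form of $t$.
\end{proof}

Fix $\val A$ and $\val R$, with $\cA$, $\cR$ and $\cW$ as above. Let $\cK(v)$ be the denotation of $\NoDesc(x)$ when $x$ has value $v$. It exists by Lemma~\ref{lem:noacc}.

\begin{lemma}\label{lem:bar}
Let $A$, $R$, $x$ realize $\val A$, $\val R$, $v$, and let $k\in\cK(v)$. Then $\br\,A\,R\,x\,k\,e\in\cW(v)$ for all $e\in\True$, so $\br$ is valid. Moreover, $\wf(x,k)\in\cW(v)$.
\end{lemma}

\begin{proof}
Admissible exceptions are realizers in every type. So $k\,\eps(a,0)\,\eps(a,0)\in\Dead$ for $a$ of colour $\mathbb N$, and the guard of $\wf(x,k)$ is in $\True$ by Lemma~\ref{lem:control}(2). Hence the last claim follows from the first.

Call a tuple $(A,R,x,v,k)$ as in the statement \emph{bad} if $\br\,A\,R\,x\,k\,e\notin\cW(v)$ for some $e\in\True$. Suppose that there is a bad tuple.

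\emph{Step 1: an infinite branch.} By (Head), some contractum
\[
\acc\,A'\,R'\,x'\,(\lambda y\,h.\ \wf(y,k'\langle y,h\rangle))
\]
lies outside $\cW(v)$, where the primed terms are reducts of the given ones. By (Abs) and the closure of $\cW$ under $\acc$, there are $y\Vdash_\cA w$ and $h\in\cR(w,v)$ with $\wf(y,k'\langle y,h\rangle)\notin\cW(w)$. We have $k'\langle y,h\rangle\in\cK(w)$ by Fact~\ref{fact:macros}(1) and Lemma~\ref{lem:noacc}. So the new guard is in $\True$, and $(A',R',y,w,k'\langle y,h\rangle)$ is bad. By (Head) this guard is not in $\Dead$, so the second case of Lemma~\ref{lem:control}(2) applies to it.

Put $k_0:=k$ and $v_{-1}:=v$, and iterate. We obtain $y_i\Vdash_\cA v_i$, proofs $h_i\in\cR(v_i,v_{i-1})$ and terms $k_{i+1}$ such that, for all $i\ge0$ and all $f,g\in\Lambda$,
\begin{gather}
k_{i+1}\,f\,g\simeq k_i\,(y_i::f)\,(h_i::g),\label{eq:unfold}\\
k_{i+1}\,\eps(\alpha,0)\,\eps(\alpha,0)\text{ reduces to an exception with label }\alpha.\label{eq:probe}
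\end{gather}

\emph{Step 2: running $k$ on the branch.} Supports are countable, so we can choose distinct label constants $b$ and $b'$ outside the supports of $k$ and of all $y_i$ and $h_i$. Let $Y_i$ be the oracles for $(y_j)_j$ with tag $b$, and $H_i$ those for $(h_j)_j$ with tag $b'$.

By Lemma~\ref{lem:oracle}, $Y_0$ realizes a value $\varphi$ of type $\N\to A$ with $\varphi\cdot\val n=v_n$. If $f$ has value $\varphi$, the value of $x::f$ at $\val n$ is $v_{n-1}$. So the body of $\Desc(x,f)$ denotes $\cR(v_n,v_{n-1})$ at $\val n$, and by the same lemma $H_0$ belongs to the denotation of $\Desc(x,f)$. Since $k\in\cK(v)$, we get $k\,Y_0\,H_0\in\Dead$. Fix a reduction
\begin{equation}\label{eq:run}
k\,Y_0\,H_0\tto\eps
\end{equation}
to an exception. Let $n$ exceed every index $i$ for which $Y_i$ or $H_i$ occurs in this reduction, and let $a$ be a label constant different from the label of $\eps$.

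\emph{Step 3: truncating the branch.} Put $\tilde Y_n:=\tilde H_n:=\eps(a,0)$. For $i<n$ put $\tilde Y_i:=y_i::\tilde Y_{i+1}$ and $\tilde H_i:=h_i::\tilde H_{i+1}$, with the motives of \eqref{eq:unfold}. Replace each $Y_i$ by $\tilde Y_i$ and each $H_i$ by $\tilde H_i$ throughout \eqref{eq:run}. Every step becomes a reduction sequence, for the following reasons.
\begin{itemize}
\item The three rules for $Y_i$ are simulated: we have $\tilde Y_i\,0\tto y_i$ and $\tilde Y_i\,(\Suc\,t)\tto\tilde Y_{i+1}\,t$, and $\tilde Y_i\,\Box$ is a singular context. The same holds for $H_i$. By the choice of tags, the replacement leaves $y_i$ and $h_i$ unchanged.
\item Every other oracle in \eqref{eq:run} stems from $k$ or from some $y_j$ or $h_j$. Its support contains neither tag, so the replacement leaves its outputs unchanged.
\item The remaining rules do not mention oracles.
\end{itemize}
Therefore $k\,\tilde Y_0\,\tilde H_0\tto\eps$. On the other hand, $k\,\tilde Y_0\,\tilde H_0\simeq k_n\,\eps(a,0)\,\eps(a,0)$ by \eqref{eq:unfold}, and this term reduces to an exception with label $a$ by \eqref{eq:probe}. So two distinct normal forms are convertible, which contradicts confluence.
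\end{proof}

\begin{lemma}\label{lem:acc}
The constant $\Acc$ is valid.
\end{lemma}

\begin{proof}
Let $A$, $R$, $x$ realize $\val A$, $\val R$, $v$. We must show $\dn\,(\Acc\,A\,R\,x)\in\neg\neg\cW(v)\Rightarrow\cW(v)$. Reducts of realizers are realizers, so by (Head) it suffices to treat the contractum.

Lemma~\ref{lem:noacc} applies to the typings of $\NoDesc(z)$ and of $\step$. By (Abs), the motive in $\nd$ therefore realizes a value $\val Q$ with $\El(\val Q\cdot w\cdot K)=\cK(w)$, and the method in $\nd$ is a realizer of the type that $\arec$ expects. In both terms $\Acc$ occurs only in annotations, which are SN. Since $\arec$ is valid, $\nd(x,p)\in\cK(v)$ for all $p\in\cW(v)$. For $k\in\neg\neg\cW(v)$, (App) and (Abs) now give
\[
\lambda f\,g.\ k\,(\lambda p.\ \nd(x,p)\,f\,g)\in\cK(v).
\]
We conclude by Lemma~\ref{lem:bar} and (Abs).
\end{proof}

\begin{theorem}\label{thm:sn}
Every derivable judgment is valid, and every well-typed term is strongly normalizing.
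\end{theorem}

\begin{proof}
The first claim follows by induction on derivations from Lemmas~\ref{lem:structural}, \ref{lem:inductive}, \ref{lem:noacc}, \ref{lem:bar} and~\ref{lem:acc}. Let $\Gamma\vdash t:A$. Going through $\Gamma$ from left to right, send each variable to an admissible exception and its class, and each label to a constant of the required colour. The types in $\Gamma$ have denotations by the first claim, so we obtain $(\theta,\rho)\models\Gamma$. Then $t\theta$ is SN, and hence so is $t$.
\end{proof}

In particular, conversion of well-typed terms is decidable.

\begin{theorem}\label{thm:nf}
Let $\vdash t:A$ in the empty context.
\begin{enumerate}
\item If $A$ is $\N$, then $t$ reduces to a unique numeral.
\item If $A$ is a datatype $D\,\vec p$, then $t$ reduces to a term headed by a constructor of $D$.
\item If $A$ is $a=b$, then $t\tto\refl$ and $a\simeq b$. In particular, $\bot$ has no closed proof.
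\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sn}, $t$ is a realizer in $\cN$, in $\cD$ or in $\True$ respectively. A closed exception contains a label constant, and no reduct of $t$ does. This leaves only the stated normal forms. In (3), $a\simeq b$ follows by subject reduction and generation.
\end{proof}

\section{Program extraction}\label{sec:extraction}

Extraction takes place inside the calculus. We hand the classical proof a continuation that throws, and catch what it produces. The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:extraction}
Let $\Gamma\vdash p:\forall x{:}A.\,\exists n{:}\N.\ g\,x\,n=0$, and put
\[
F:=\lambda x.\ \catch\,\alpha.\ p\,x\,(\lambda n\,e.\ \throw\,\alpha\,n\,e),\qquad
G:=\lambda x.\ \cert\,\alpha.\ p\,x\,(\lambda n\,e.\ \throw\,\alpha\,n\,e).
\]
Then $\Gamma\vdash F:A\to\N$ and $\Gamma\vdash G:\forall x{:}A.\ g\,x\,(F\,x)=0$. If $\Gamma$ is empty and $\vdash a:A$, then every maximal reduction of $F\,a$ ends in the same numeral $\overline n$, and $g\,a\,\overline n\tto0$.
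\end{theorem}

\begin{proof}
Declare $\alpha:\lambda n.\ g\,x\,n=0$. The body then has type $\bot$, and the typings follow from Definition~\ref{def:control}. For the rest, apply Theorems~\ref{thm:sn} and~\ref{thm:nf} to $F\,a$ and $G\,a$.
\end{proof}

A specification of higher logical complexity can be met by a program of type $\Pi m{:}\N.\,\Sigma n{:}\N.\ \Phi(m,n)$ whose proof parts are classical. On a numeral $\overline m$ it returns a numeral $\overline n$ and a closed proof of $\Phi(\overline m,\overline n)$. We check that such a proof can be trusted. Call a closed proposition \emph{arithmetical} if it is built from equations between primitive recursive terms by $\to$ and by $\forall$ over $\N$.

\begin{theorem}\label{thm:sound}
Every arithmetical proposition with a closed proof in \CT{} is true.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is provable and false. Code Skolem functions for $\neg\Phi$ into a single $\chi:\mathbb N\to\mathbb N$. Skolemization gives a term $g:(\N\to\N)\to\N\to\N$, primitive recursive in its function argument, with two properties. Classical arithmetic derives $\forall f.\,\exists n.\ g\,f\,n=0$ from $\Phi$, and $g$ has a nonzero value at $\chi$ and $n$, for all $n$.

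Take $F$ and $G$ from Theorem~\ref{thm:extraction}, and let $o$ be an oracle of index $0$ for the numerals $\overline{\chi(j)}$. By Lemma~\ref{lem:oracle} it is a realizer of type $\N\to\N$. By Theorem~\ref{thm:sn}, $F\,o$ and $G\,o$ are realizers too. None of their reducts contains a throw to a label constant. So $F\,o\tto\overline n$ for some $n$, and $G\,o\tto\refl$. The two sides of the certified equation thus have the same value, and hence the same class. This gives $g\,o\,\overline n\simeq0$. But $g\,o\,\overline n$ reduces to a nonzero numeral, contradicting confluence.
\end{proof}

A function $f:\mathbb N\to\mathbb N$ is \emph{representable} if some closed $t:\N\to\N$ satisfies $t\,\overline m\tto\overline{f(m)}$ for all $m$. In $\lambda\mu^{\mathbf T}$ the representable functions are the provably recursive functions of Peano arithmetic~\cite{GKM13}. For \CT{} we use the following result of Carneiro~\cite[Theorem~1.1 and Section~6]{Car26}: \emph{in type theory with two predicative universes and large elimination of $\Acc$, excluded middle implies that some transitive class of Aczel's sets-as-trees contains $\omega$ and satisfies ZF.}

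His result is stated for the type theory of Lean, but its written proof can be read in our \CIC. It uses no proof irrelevance, extensionality or quotients~\cite[Section~2]{Car26}, its datatypes are instances of Definition~\ref{def:data}, and it needs only the ordinary logical rules for the connectives. Only the next corollary depends on it.

\begin{corollary}
Every provably recursive function of ZFC is representable in \CT.
\end{corollary}

\begin{proof}
Let $g$ be a primitive recursive term such that $g\,m\,n=0$ says that $n$ codes the halting computation of a given machine on input $m$, and suppose that ZFC proves that the machine always halts. This statement is arithmetical, so ZF proves it as well. By Theorem~\ref{thm:classical}, \CT{} proves that it holds in a class as above. The elements of $\omega$ are, up to bisimilarity, the images of the elements of $\N$, and by induction the primitive recursive functions of the class agree with those on $\N$. So there is a closed proof of $\forall m.\,\exists n.\ g\,m\,n=0$. Apply Theorem~\ref{thm:extraction} and read the output off the computation.
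\end{proof}

\section{Conclusions and further work}\label{sec:conclusions}

Classical reasoning can be given reduction rules in \CIC{} while keeping confluence, subject reduction, strong normalization and the normal form theorem. Exceptions that carry a checked numeral suffice for this, even when classical proofs drive well-founded recursion into universes.

Two boundaries of the calculus are forced. First, excluded middle cannot be provided as data. By Theorems~\ref{thm:nf} and~\ref{thm:sound}, a closed term of type $\Pi X{:}\Prop.\ X+\neg X$ would decide the halting problem. Second, disjunction in $\Prop$ cannot be given a dependent eliminator with its usual equations. Excluded middle would then imply that all proofs of a proposition are equal~\cite{Coq90}. The two injections into $\top\vee\top$ are not convertible, so Theorem~\ref{thm:nf}(3) would fail.

The operator $\catch$ can tell a strict function from a lazy one, by applying it to an exception. So \CT{} refutes function extensionality. The rules for $\dn$ and $\br$ never produce a $\catch$, however, so a term of \CIC{} that merely assumes the principles of Theorem~\ref{thm:classical} runs without it. It would be useful to combine that fragment with an observational equality. We have also not treated cumulativity or $\eta$-conversion.

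The main principle that we have not reached is choice over an arbitrary index type. Our termination argument uses that a finite run inspects a finite initial segment of a sequence, and it does not extend to larger index types as it stands.

\begin{small}
\begin{thebibliography}{GKM13}

\bibitem[AC20]{AC20} A.~Abel and T.~Coquand. Failure of normalization in impredicative type theory with proof-irrelevant propositional equality. \emph{Logical Methods in Computer Science}, 16(2), 2020.

\bibitem[Alt93]{Alt93} T.~Altenkirch. \emph{Constructions, Inductive Types and Strong Normalization}. PhD thesis, University of Edinburgh, 1993.

\bibitem[Bar92]{Bar92} H.~Barendregt. Lambda calculi with types. In \emph{Handbook of Logic in Computer Science}, volume~2. Oxford University Press, 1992.

\bibitem[BBC98]{BBC98} S.~Berardi, M.~Bezem and T.~Coquand. On the computational content of the axiom of choice. \emph{Journal of Symbolic Logic}, 63(2), 1998.

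\bibitem[BHS97]{BHS97} G.~Barthe, J.~Hatcliff and M.~H.~S{\o}rensen. A notion of classical pure type system. In \emph{MFPS}, 1997.

\bibitem[BU02]{BU02} G.~Barthe and T.~Uustalu. CPS translating inductive and coinductive types. In \emph{PEPM}, 2002.

\bibitem[Car26]{Car26} M.~Carneiro. CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice. arXiv:2609.23143, 2026.

\bibitem[Coq90]{Coq90} T.~Coquand. Metamathematical investigations of a calculus of constructions. In \emph{Logic and Computer Science}. Academic Press, 1990.

\bibitem[Coq19]{Coq19} T.~Coquand. Canonicity and normalization for dependent type theory. \emph{Theoretical Computer Science}, 777, 2019.

\bibitem[CS07]{CS07} T.~Coquand and A.~Spiwack. A proof of strong normalisation using domain theory. \emph{Logical Methods in Computer Science}, 3(4), 2007.

\bibitem[FLP$^+$26]{FLP26} T.~Felicissimo, Y.~Leray, L.~Pujet, N.~Tabareau, \'E.~Tanter and T.~Winterhalter. Definitional proof irrelevance made accessible. In \emph{LICS}, 2026.

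\bibitem[GKM13]{GKM13} H.~Geuvers, R.~Krebbers and J.~McKinna. The $\lambda\mu^{\mathbf T}$-calculus. \emph{Annals of Pure and Applied Logic}, 164(6), 2013. arXiv:1204.0347.

\bibitem[GLT89]{GLT89} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem[Gri90]{Gri90} T.~Griffin. A formulae-as-types notion of control. In \emph{POPL}, 1990.

\bibitem[Her05]{Her05} H.~Herbelin. On the degeneracy of $\Sigma$-types in presence of computational classical logic. In \emph{TLCA}, 2005.

\bibitem[Her10]{Her10} H.~Herbelin. An intuitionistic logic that proves Markov's principle. In \emph{LICS}, 2010.

\bibitem[Her12]{Her12} H.~Herbelin. A constructive proof of dependent choice, compatible with classical logic. In \emph{LICS}, 2012.

\bibitem[KOR93]{KOR93} J.~W.~Klop, V.~van Oostrom and F.~van Raamsdonk. Combinatory reduction systems: introduction and survey. \emph{Theoretical Computer Science}, 121, 1993.

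\bibitem[Lep16]{Lep16} R.~Lepigre. A classical realizability model for a semantical value restriction. In \emph{ESOP}, 2016.

\bibitem[Lon99]{Lon99} J.~Longley. When is a functional program not a functional program? In \emph{ICFP}, 1999.

\bibitem[Miq07]{Miq07} A.~Miquel. Classical program extraction in the calculus of constructions. In \emph{CSL}, 2007.

\bibitem[Miq18]{Miq18} \'E.~Miquey. A sequent calculus with dependent types for classical arithmetic. In \emph{LICS}, 2018.

\bibitem[P\'ed20]{Ped20} P.-M.~P\'edrot. Russian constructivism in a prefascist theory. In \emph{LICS}, 2020.

\bibitem[Pra65]{Pra65} D.~Prawitz. \emph{Natural Deduction: A Proof-Theoretical Study}. Almqvist \& Wiksell, 1965.

\bibitem[PT20]{PT20} P.-M.~P\'edrot and N.~Tabareau. The fire triangle: how to mix substitution, dependent elimination, and effects. In \emph{POPL}, 2020.

\bibitem[Spe62]{Spe62} C.~Spector. Provably recursive functionals of analysis. In \emph{Recursive Function Theory}. American Mathematical Society, 1962.

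\bibitem[Tai71]{Tai71} W.~W.~Tait. Normal form theorem for bar recursive functions of finite type. In \emph{Proceedings of the Second Scandinavian Logic Symposium}. North-Holland, 1971.

\end{thebibliography}
\end{small}
\end{document}
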